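\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\BW}{\textup{BW}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

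\title{Universally strongly perfect lattices beyond the Barnes-Wall density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
{\sc Abstract.}
The Barnes-Wall lattices, and the lattices that Hu and Nebe found between them, are
universally strongly perfect and have Hermite invariant $\gamma$ of order $N^{1/2}$ in dimension $N$.
We construct universally strongly perfect lattices with
$$\gamma>0.36\,N^{2/3}\ \ (N=2\cdot 3^n)\quad\mbox{and}\quad
\gamma\geq N^{29/54-o(1)}\ \ (N=2^{2m},\ m\equiv 2 \bmod 3).$$
We also classify all lattices invariant under the group $\cU_m$ of Hu and Nebe
and compute their exact minima. For large $m$ most of them are not sandwiched,
and the best one exceeds the Hermite invariant of the Barnes-Wall lattice by an unbounded factor.
}

\section{Introduction}

A lattice $L$ of dimension $N$ is \emph{universally strongly perfect} if each of its
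non-empty layers is a spherical 4-design. It is then a local maximum of the Hermite function
$\gamma(L)=\min(L)/\det(L)^{1/N}$ (see \cite{Venkov}).
The classical examples are the Barnes-Wall lattices $\BW_{2m}$ (\cite{BarnesWall}, \cite{Bachoc}), for which
$$N=2^{2m},\qquad \gamma(\BW_{2m})=\sqrt{N/2}.$$
Hu and Nebe \cite{HN} showed that invariance under the subgroup
$\cU_m=2^{1+4m}_+.\Gamma\textup{U}_{2m}(\FF_4)$ of $\textup{Aut}(\BW_{2m})$ already forces
universal strong perfection. They determined the invariant lattices $\Gamma_J$ and $\Lambda_I$ with
$$2\BW_{2m}^{\#}\subseteq\Gamma_J\subseteq\BW_{2m}\subseteq\Lambda_I\subseteq\BW_{2m}^{\#}$$
and the minima of some of them. The underlying codes are studied further in \cite{XJTH}.
For $m\geq3$ the best of these lattices is denser than $\BW_{2m}$, but the inclusions limit the gain in
$\gamma$ to a factor $2$. Other series come from the Clifford groups for the prime $3$
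and from Weil representations (\cite{Wall}, \cite{LST}, \cite{Tiep}).
We know of no earlier series of universally strongly perfect lattices for which
$\gamma/\sqrt N$ has been shown to be unbounded. This paper gives three.

The first belongs to $\cU_m$ itself. Up to scalars this group fixes exactly
$2\,\textup{Fib}_{m+1}$ lattices, where $\textup{Fib}$ denotes the Fibonacci numbers, and only $O(2^{m/2})$ of these are
sandwiched (Corollary \ref{count}). Theorem \ref{minima} gives all their minima.
The densest one satisfies
$$\gamma=2^{\frac13\sqrt{m/\pi}+O(1)}\,\gamma(\BW_{2m})$$
and is denser than all lattices of \cite{HN} of its dimension as soon as $m\geq 6$ (Theorem \ref{densest}).

The second series improves the exponent. The same arguments classify the lattices
of dimension $N=2\cdot3^n$ that are invariant under a group $\pm3^{1+2n}.\SL_2(3^n)$. All of them are
universally strongly perfect, and one of them has
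$$\gamma>\frac{1}{\sqrt3}\,(N/2)^{2/3}$$
(Theorems \ref{densest} and \ref{usp}). Its packing density $\Delta$ therefore satisfies
$\log\Delta\sim-\frac16N\log N$, against $-\frac14N\log N$ for the Barnes-Wall lattices.
For $n=2$ we obtain a pair of strongly perfect lattices of dimension $18$ that appears to be new.

The third series improves the exponent in the dimensions of the Barnes-Wall lattices.
It is attached to $G_2(2^n)$, $n$ odd, and has $\gamma\geq N^{1/2+1/27-o(1)}$ for $N=2^{2m}$,
$m\equiv2\pmod 3$ (Theorem \ref{G2}).

The main tool is the expansion of lattice vectors in powers of the Teichm\"uller character.
Stickelberger's theorem then turns invariance of a lattice into a Lipschitz condition on a graph.
Related methods were used for the affine groups by Abdukhalikov \cite{Abd} and for
Smith normal forms by Chandler, Sin and Xiang \cite{CSX}.
The groups behind the second and third series are known to be unitary 2-designs \cite{BNRT}.

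For their respective groups the first result is optimal and the second is optimal up to a factor $2$.
We do not know whether $2/3$ is the largest exponent for arbitrary universally strongly perfect lattices.

\section{Preliminaries}\label{prelim}

\subsection{Gauss sums}

Let $p\in\{2,3\}$, $q=p^n$, $F=\FF_q$, $\zeta=e^{2\pi i/p}$ and $\psi(x)=\zeta^{\tr(x)}$, where $\tr:F\to\FF_p$ is the trace.
Put $\oo=\ZZ[\zeta]$ and $K=\QQ(\zeta)$, and let
$$(\theta,b,\delta):=(2,\,4,\,1)\ \mbox{ if }p=2,\qquad
(\theta,b,\delta):=(\sqrt{-3},\,3,\,\sqrt3/2)\ \mbox{ if }p=3.$$
So $\theta$ generates the prime ideal of $\oo$ above $p$, and $b=|\theta|^2$.
With the norm $|v|^2=\sum_{x\in F}|v(x)|^2$, a full $\oo$-lattice in the space $K^F$ of functions on $F$
is a Euclidean lattice of dimension $N=(p-1)q$.

Let $R$ be obtained from $\ZZ_p[\zeta]$ by adjoining the $(q-1)$st roots of unity.
This is a discrete valuation ring with residue field $F$, and we normalise its valuation $\nu$ by $\nu(\theta)=1$.
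Let $T:F\to R$ be the Teichm\"uller lift. The functions
$$e_0:=\one,\qquad e_u:=T^u\quad(1\leq u\leq q-1)$$
reduce to the monomials $x^u$, so they form a basis of $R^F$.
We write $u=\sum_{i=0}^{n-1}u_ip^i$ with digits $0\leq u_i<p$ and put
$$s(u):=\sum_i u_i,\qquad \bar u:=q-1-u.$$
Stickelberger's theorem \cite[Proposition 6.13]{Washington} says that
$g_u:=\sum_{x\neq0}T(x)^{-u}\psi(x)$ has valuation $s(u)$ for $0\leq u<q-1$.
By orthogonality of characters
\begin{equation}\label{psi}
\psi=\sum_{u=0}^{q-1}\lambda_ue_u\quad\mbox{with}\quad\nu(\lambda_u)=s(u),
\end{equation}
where $\lambda_0=1$, $\lambda_{q-1}=-q/(q-1)$ and $\lambda_u=g_u/(q-1)$ otherwise.
For the Fourier transform $\hat v(y)=\sum_xv(x)\psi(xy)$ we have
\begin{equation}\label{fourier}
\hat e_u=g_{\bar u}e_{\bar u}\ \ (0<u<q-1),\quad
\hat e_0=qe_0-qe_{q-1},\quad \hat e_{q-1}=(q-1)e_0-qe_{q-1}.
\end{equation}

\subsection{Lattices from monomials}

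Let $a:\{0,\ldots,q-1\}\to\ZZ$ be invariant under cyclic shifts of the digits and put
$$M(a):=\bigoplus_u\theta^{a(u)}Re_u.$$
The Galois group of the unramified extension $R/\ZZ_p[\zeta]$ permutes the $e_u$ by such shifts, so it
stabilises $M(a)$. By Galois descent
$$L(a):=\oo[1/p]^F\cap M(a)$$
is an $\oo$-lattice with $R\otimes_{\oo}L(a)=M(a)$. The bound on the minimum in the next lemma is a form of the BCH bound.

\begin{lemma}\label{BCH}
Let $\langle a\rangle$ be the mean value of $a$. Then
$$\det(L(a))^{1/N}=\delta\,b^{\langle a\rangle}\quad\mbox{and}\quad
\min(L(a))\geq\min_u\,b^{a(u)}(q-u).$$
\end{lemma}

\begin{proof}
The generalised index of $L(a)$ in $\oo^F$ is $p^{q\langle a\rangle}$, and $\det(\oo^F)=\delta^N$. This gives the determinant.
Write $0\neq v\in L(a)$ as $\theta^jw$ with $w\in\oo^F\setminus\theta\oo^F$.
Let $u$ be the largest index for which the coefficient of $e_u$ in $w$ is a unit. Then $a(u)\leq j$.
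Modulo $\theta$ the function $w$ is a polynomial of degree $u$, so it is non-zero at $q-u$ or more points.
Hence $|v|^2\geq b^j(q-u)$.
\end{proof}

\section{Setup and some notation}\label{setup}

Up to the end of Section \ref{sp} we treat two cases together.
\begin{itemize}
\item \emph{Binary case:} $p=2$, $n=2m\geq4$ and $\cK:=\{1\}\cup\{1+2^j\mid 0<j<n,\ j\mbox{ odd}\}$.
\item \emph{Ternary case:} $p=3$, $n\geq2$ and $\cK:=\{1,2\}$.
\end{itemize}
Put $h:=n(p-1)/2$, so that $q=b^h$ and $s(\bar u)=2h-s(u)$.

\begin{definition}
Let $G$ be the group of isometries of $K^F$ generated by the scalars in $\oo^*$, the map
$\cF:v\mapsto\theta^{-h}\hat v$, the maps $(D_cv)(x)=v(cx)$ with $c\in F^*$, and the multiplications by the functions
$\psi(cx^k)$ with $c\in F$, $k\in\cK$.
\end{definition}

Conjugation by $\cF$ turns the multiplications by $\psi(cx)$ into the translations. So $G$ contains the operators
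\begin{equation}\label{weyl}
(W_{x,\xi}v)(y):=\psi(\xi y)\,v(y+x)\qquad(x,\xi\in F).
\end{equation}
These form a basis of the full matrix ring over $\oo[1/p]$. Together with $\oo^*$ they generate a normal subgroup $E$ of $G$.

To each $u$ we attach a \emph{type} $\tau(u)$, which is a vertex of a bipartite graph $X$.
\begin{itemize}
\item In the binary case $\tau(u):=|d(u)|$, where $d(u):=\sum_i(-1)^iu_i$.
The vertices of $X$ are $0,\ldots,m$, and two of them are adjacent if they differ by $1$ or $3$.
\item In the ternary case $\tau(u):=(u_i\bmod2)_i$, and $X$ is the cube $\FF_2^n$.
Two vertices are adjacent if they differ in exactly one coordinate.
\end{itemize}
In both cases $\tau(\bar u)=\tau(u)$. In the binary case the distance between $t$ and $t'$ is $\rho(|t-t'|)$, where
$$\rho(3k+r):=k+r\qquad(0\leq r\leq2).$$
The same formula holds in the graph on all of $\ZZ$ with the same adjacency rule, and the map $d\mapsto|d|$ preserves adjacency in that graph.

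\begin{definition}
A \emph{height function} is a map $f:X\to\ZZ$ such that $f(0)$ is even and $|f(t)-f(t')|=1$ for adjacent $t,t'$.
In the ternary case we also require invariance under cyclic shifts of the coordinates.
We call $f$ \emph{normalised} if $f(0)=0$. Put
$$a_f(u):=\frac{s(u)+f(\tau(u))}{2}\quad\mbox{and}\quad L_f:=L(a_f).$$
\end{definition}

Raising one digit of $u$ by $1$ moves $\tau(u)$ to an adjacent vertex. So $a_f$ takes integer values, and
\begin{equation}\label{mono}
0\leq a_f(u')-a_f(u)\leq s(u')-s(u)\quad\mbox{ if }u_i\leq u_i'\mbox{ for all }i.
\end{equation}
The function $a_f$ is invariant under cyclic shifts, so $L_f$ is defined. Note that $L_{f+2}=\theta L_f$.

\begin{remark}\label{BWf}
Consider the binary case and suppose that $0\leq a\leq m=a(q-1)$. Then $L(a)$, with the norm $2^{-m}|v|^2$, is the result of
Construction $\textup{D}^{\textup{(cyc)}}$ of \cite{HN} for the chain of extended cyclic codes
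$\FF_2^F\cap\langle x^u\mid a(u)\leq j\rangle_F$, $0\leq j<m$.
The condition $s(u)\leq r$ describes the Reed-Muller code of order $r$. So by \cite[Remark 5.3]{HN}
the height functions $t\mapsto(t\bmod2)$ and $t\mapsto-(t\bmod2)$ give $\BW_{2m}$ and $\BW_{2m}^{\#}$.
\end{remark}

\section{The invariant lattices}

\subsection{Classification by height functions}

Let $\cW$ be the set of cyclic digit shifts of the elements of $\cK$. It consists of the powers $p^i$ together with
the numbers $2^i+2^j$, $i-j$ odd, in the binary case and the numbers $2\cdot3^i$ in the ternary case.

\begin{lemma}\label{mult}
The functions $\psi(cx^k)$, $c\in F$, $k\in\cK$, generate the same $R$-algebra as the functions $\theta e_w$, $w\in\cW$.
\end{lemma}

\begin{proof}
By \eqref{psi} we have $\psi(cx^k)=\sum_ue_u(c)\lambda_ue_u(x)^k$, and the matrix $(e_u(c))_{u,c}$ is invertible over $R$.
So for fixed $k$ these functions have the same $R$-span as the $\lambda_ue_u^k$.
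Up to a unit, $\lambda_ue_u^k$ equals $\prod_i(\theta e_{p^i}^k)^{u_i}$.
\end{proof}

\begin{theorem}\label{class}
The $G$ invariant lattices in $K^F$ are exactly the scalar multiples of the lattices $L_f$, where $f$ is a
normalised height function. The lattice determines $f$.
\end{theorem}

\begin{proof}
We start with two observations on the generators. Put $v_0:=e_0$ and $v_1:=\theta^he_{q-1}$. By \eqref{fourier} the map $\cF$
stabilises $Rv_0+Rv_1$, and modulo $\theta$ it interchanges the lines spanned by $v_0$ and $v_1$.
For $0<u<q-1$ it sends $e_u$ to a unit times $\theta^{h-s(u)}e_{\bar u}$.

Next, for $w\in\cW$ we have $e_ue_w=e_{u'}$, where $u'$ arises by adding the digits of $u$ and $w$ and then performing some number $r$ of carries.
A carry lowers one digit by $p$ and raises the cyclically next one by $1$. Hence
\begin{equation}\label{carry}
2+s(u)-s(u')=2-s(w)+(p-1)r.
\end{equation}
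Put $\varphi:=2a-s$. By Lemma \ref{mult}, $M(a)$ is stable under the multiplications by all $\psi(cx^k)$ if and only if
\begin{equation}\label{cond}
\varphi(u')-\varphi(u)\leq2+s(u)-s(u')\quad\mbox{ for all }u\mbox{ and all }w\in\cW.
\end{equation}

\emph{The lattices $L_f$ are invariant.}
All generators stabilise $\oo[1/p]^F$, so it suffices to consider $M(a_f)$, for which $\varphi=f\circ\tau$.
The $e_u$ are eigenvectors of the $D_c$. Invariance under $\cF$ follows from $a_f(\bar u)=a_f(u)+h-s(u)$.
In the binary case adding the digits of $w$ changes $d$ by $\pm(2-s(w))$, and each carry changes $d$ by $\pm3$.
In the ternary case adding the digits of $w$ changes the parity of $2-s(w)$ digits, and each carry changes the parity of two digits.
So in both cases the distance from $\tau(u)$ to $\tau(u')$ is at most the right hand side of \eqref{carry}.
This proves \eqref{cond}. In particular $G$ is finite.

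\emph{There are no others.}
Let $L$ be invariant. Then $L[1/p]$ is a module for the full matrix ring over the principal ideal domain $\oo[1/p]$.
After scaling we may assume that $L[1/p]=\oo[1/p]^F$.
The group of the $D_c$ has order prime to $p$. So $M:=R\otimes_{\oo}L$ is the direct sum of its intersections with the
eigenspaces of this group, which are the lines through $e_u$ for $0<u<q-1$ and the plane spanned by $v_0,v_1$.

Choose $w\in\cW$ with $s(w)=2$ and let $A$ be the multiplication by $\theta e_w$. Then $A$ stabilises $M$, and
$$A\cF A(\alpha v_0+\beta v_1)=\epsilon\,(\alpha+\theta^h\beta)\,v_1$$
for a unit $\epsilon$. By Nakayama's lemma $A\cF A$ and $\cF$ generate the full endomorphism ring of $Rv_0+Rv_1$.
So $M$ meets the plane in a scalar multiple of $Rv_0+Rv_1$. Thus $M=M(a)$ for some $a$ with $a(q-1)=a(0)+h$.
The function $a$ is shift invariant because $M$ is Galois stable. Invariance under $\cF$ gives $\varphi(\bar u)=\varphi(u)$ for all $u$.

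If $u'=u+w$ involves no carry, then neither does $\bar u=\overline{u'}+w$. Applying \eqref{cond} to both sums gives
\begin{equation}\label{nocarry}
|\varphi(u+w)-\varphi(u)|\leq2-s(w).
\end{equation}
So $\varphi$ is unchanged by the carry-free moves $u\leftrightarrow u+w$ with $s(w)=2$.
In the ternary case these moves exchange the digit values $0$ and $2$ in one position, so they connect all $u$ of a given type.
In the binary case, complement the digits in the odd positions. Then $u$ becomes a word of weight $m+d(u)$,
and a move exchanges a $0$ and a $1$ in positions of different parity. These moves connect all words of a given weight.
Since $d(\bar u)=-d(u)$, we obtain in both cases that $\varphi=f\circ\tau$ for some $f:X\to\ZZ$.

By \eqref{nocarry} with $s(w)=1$, the function $f$ changes by at most $1$ along all edges of the cube, respectively along the edges $\{t,t+1\}$.
For the remaining binary edges take $w=2^0+2^3$ and any $u$ with $u_0=1$, $u_1=u_3=0$. Then $s(u')=s(u)+1$ and $d(u')=d(u)-3$.
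Here $d(u)$ can be any integer in $[3-m,m]$. Choosing $d(u)=t+3$ and $d(u)=-t$ in \eqref{cond} yields $|f(t+3)-f(t)|\leq1$.
Finally $\varphi\equiv s\pmod2$, so $f(0)$ is even and adjacent values of $f$ differ.
Hence $f$ is a height function and $L=L_f$. Scaling a lattice only changes $f$ by an even constant, which gives the normalisation and the uniqueness.
\end{proof}

\begin{remark}\label{dual}
The Hermitian form on $K^F$ extends to $R^F$, with conjugation fixing the values of $T$. For $0<u<q-1$ it pairs
$e_u$ only with $e_{\bar u}$, and the value is the unit $q-1$. On $Rv_0+Rv_1$ its Gram matrix is $\theta^h$ times an invertible matrix.
As $a_f(u)+a_{-f}(\bar u)=h$, the dual lattice of $L_f$ is a scalar multiple of $L_{-f}$.
\end{remark}

\subsection{The group $\cU_m$}

In the binary case $E\cong2^{1+4m}_+$. Let $\eta:=D_c$ for an element $c\in F^*$ of order $3$.
By \cite[Section 6.1]{HN} the group $\cU_m$ is the normaliser of $E\langle\eta\rangle$ in $\textup{Aut}(\BW_{2m})$.
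The element $\eta$ turns $E/\{\pm1\}$ into a Hermitian space over $\FF_4$, and $\cU_m/E$ is its semi-linear unitary group.

\begin{proposition}\label{GU}
In the binary case $G=\cU_m$.
\end{proposition}

\begin{proof}
The group $G$ fixes $\BW_{2m}$ by Remark \ref{BWf} and Theorem \ref{class}. The map $\cF$ inverts $\eta$, and all other generators
lie in $E$ or commute with $\eta$. So $G\leq\cU_m$.

The sums of the functions $\tr(cx^k)$ with $1\neq k\in\cK$ are the $\FF_2$-valued functions in the $F$-span of the
$m^2$ monomials $x^w$ with $w\in\cW$, $s(w)=2$. There are $2^{m^2}$ of them, and only $0$ is affine.
The corresponding multiplications therefore induce $2^{m^2}$ distinct unitary maps, all of which fix the maximal isotropic subspace
$\{\pm W_{0,\xi}\}/\{\pm1\}$ pointwise. So they form the whole unipotent radical of its stabiliser.
Conjugation by $\cF$ gives the opposite radical, and the two radicals generate the special unitary group.
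For a primitive element $c$ the Singer cycle $D_c$ induces a unitary map whose determinant has order $3$ \cite[Section 6.3]{HN}.
Finally $\cF$ is not $\FF_4$-linear. Hence $G/E=\cU_m/E$.
\end{proof}

\begin{corollary}\label{count}
For $m\geq2$ there are, up to scalars, exactly $2\,\textup{Fib}_{m+1}$ lattices invariant under $\cU_m$, where $\textup{Fib}_1=\textup{Fib}_2=1$.
\end{corollary}

\begin{proof}
A normalised height function is a sequence of $m$ signs $f(t+1)-f(t)$ in which no three consecutive signs agree.
Such a sequence is given by its first sign and a composition of $m$ into parts $1$ and $2$.
\end{proof}

The type $t$ corresponds to the simple module $Y_{m-t}$ of \cite{HN}, as one sees from the eigenvalues of the Singer cycle.
So the $\Gamma_J$ are the $L_f$ with $0\leq f\leq2$, where $J=\{m-t\mid f(t)=0\}$,
and the $\Lambda_I$ are the $L_f$ with $-1\leq f\leq1$, where $I=\{m-t\mid f(t)=-1\}$.
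Up to scalars these exhaust the invariant lattices only for $m\leq4$.

\section{Minimum and density}

\begin{theorem}\label{minima}
Let $f$ be a normalised height function.
\begin{itemize}
\item[(a)] If $f(\tau(1))=1$, then $\min(L_f)=q$.
\item[(b)] In the binary case, if $f(1)=-1$, then
$$\min(L_f)=\begin{cases}q/2&\mbox{ if }f(2)=0,\\ 3q/8&\mbox{ if }f(2)=-2.\end{cases}$$
\item[(c)] In the ternary case, if $f(\tau(1))=-1$, then $(q+1)/2\leq\min(L_f)\leq2q/3$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Lower bounds.} We apply Lemma \ref{BCH}. Write $u$ with $h$ digits in base $b$, and suppose that it starts with exactly $r$ digits $b-1$.
Let $u'$ be the number formed by the remaining digits and put $z:=u'/b^{h-r}$, so $z<1-1/b$.
Then $\tau(u')=\tau(u)$ and $a_f(u)=a_f(u')+r$, hence
$$b^{a_f(u)}(q-u)=q\,b^{a_f(u')}(1-z).$$
This is at least $q$ if $u'=0$ or $a_f(u')\geq1$. By \eqref{mono} the only other possibility is that $u'\neq0$ and $a_f(u')=0$,
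and this requires $f(\tau(1))=-1$. Then $f(\tau(u'))=-s(u')$, so $\tau(u')$ has distance at least $s(u')$ from $0$.

In the ternary case this forces all digits of $u'$ to be $0$ or $1$, so $z\leq(q-1)/(2q)$.
In the binary case it forces $\tau(u')=s(u')\leq2$, because $\rho(t)<t$ for $t\geq3$.
If $s(u')=1$, then $z\leq1/2$. If $s(u')=2$, then $f(2)=-2$ and the two ones of $u'$ lie in positions of the same parity,
so $z\leq1/2+1/8$. This proves all lower bounds.

\emph{Upper bounds.} The vector $\one\in L_f$ has norm $q$. If $f(\tau(1))=-1$, then $a_f(u)\leq s(u)-1$ for all $u\neq0$ by \eqref{mono}.
So by \eqref{psi} the lattice $L_f$ contains $(\one-\psi)/\theta$, which has norm $2q/b$.

It remains to treat the binary case with $f(2)=-2$. Fix $c\in F\setminus\FF_4$ and consider the set of six elements
$$Z:=\{\alpha+\beta c\mid\alpha,\beta\in\FF_4^*,\ \alpha\beta\neq1\}.$$
For $k=1+2^j$ with $j$ odd we have $(\alpha+\beta c)^k=1+c^k+\alpha\beta(\beta c^{2^j}+\alpha c)$.
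Summing first over the pairs with a fixed product $\alpha\beta$ shows that $\sum_{y\in Z}y^k=0$ for all $k\in\cK$, and hence for all $k\in\cW$.
Choose signs $\epsilon_y$, exactly one of them negative, and put
$$v(x):=\frac14\sum_{y\in Z}\epsilon_y\psi(yx).$$
Then $|v|^2=3q/8$. The coefficient of $e_u$ in $v$ is $\frac14\lambda_u\sum_y\epsilon_ye_u(y)$.
For $u=0$ it equals $1$. For $u\in\cW$ its valuation is at least $s(u)-1=a_f(u)$.
Every other $u$ has two ones in positions of the same parity, so $a_f(u)\leq s(u)-2=\nu(\lambda_u/4)$ by \eqref{mono}.
Hence $v\in L_f$.
\end{proof}

In particular we obtain the minima of all the sandwiched lattices. In the scaling of \cite{HN} they are
$$\min(\Gamma_J)=\begin{cases}2^m&m\in J,\\3\cdot2^{m-1}&m\notin J,\ m-2\in J,\\2^{m+1}&\mbox{otherwise,}\end{cases}
\qquad\min(\Lambda_I)=\begin{cases}2^{m-1}&m-1\in I,\\2^m&\mbox{otherwise.}\end{cases}$$

Let $\langle f\rangle$ be the mean of $f(\tau(u))$ over all $u$. The mean of $s$ is $h$, so Lemma \ref{BCH} gives
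\begin{equation}\label{hermite}
\gamma(L_f)=\frac{\min(L_f)}{\delta\sqrt q}\;b^{-\langle f\rangle/2}.
\end{equation}

\begin{theorem}\label{densest}
\begin{itemize}
\item[(a)] In the ternary case let $f^*(t)$ be minus the Hamming weight of $t$. Then
$$\gamma(L_{f^*})>\frac{q^{2/3}}{\sqrt3}>0.36\,N^{2/3}.$$
Every $G$ invariant lattice has $\gamma\leq2q^{2/3}/\sqrt3$.
\item[(b)] In the binary case let $f^*(t):=1-\rho(|t-1|)$. For $m\geq3$ the lattice $L_{f^*}$ is, up to scalars, the unique densest
$\cU_m$ invariant lattice, and
$$\log_2\frac{\gamma(L_{f^*})}{\gamma(\BW_{2m})}=\frac12-\langle f^*\rangle=\frac13\sqrt{\frac m\pi}+O(1).$$
For $m\geq6$ it is strictly denser than all $\Gamma_J$ and $\Lambda_I$.
\end{itemize}
\end{theorem}

\begin{proof}
In both cases $f^*$ is a constant minus the distance from a vertex of the bipartite graph $X$, and it is a normalised height function.

(a) One third of all ternary digits are odd, so $\langle f^*\rangle=-n/3$. Every normalised $f$ satisfies $f\geq f^*$.
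Both bounds now follow from \eqref{hermite} and Theorem \ref{minima}.

(b) The values of $f^*$ at $3k$, $3k+1$, $3k+2$ are $-k$, $1-k$, $-k$, and $\min(L_{f^*})=q$.
For $1\leq t\leq m$ the proportion of those $u$ that have type $t$ is $P_t=2\binom{2m}{m+t}4^{-m}$.
The mean type is $m\binom{2m}{m}4^{-m}=\sqrt{m/\pi}+o(1)$, so \eqref{hermite} gives the displayed formula.

Now let $f\neq f^*$ be normalised and put $Q:=\gamma(L_f)/\gamma(L_{f^*})$.
If $f(1)=1$, then $f\geq f^*$, so $Q<1$.
If $f(1)=-1$ and $f(2)=0$, then $f(t)\geq\max(-\rho(t),-\rho(|t-2|))$. So $f(t)\geq f^*(t)-2$ for $t\equiv1\pmod3$ and $f(t)\geq f^*(t)$ otherwise.
For $m\geq3$ we have
$$P_1+P_4+P_7+\cdots<P_1+P_3+P_5+\cdots=1/2,$$
hence $Q<\frac12\cdot2=1$.
If $f(2)=-2$, we use $f\geq-\rho$. So $f(t)\geq f^*(t)$ for $3\mid t$ and $f(t)\geq f^*(t)-2$ otherwise.
As $d(u)\equiv u\pmod3$, fewer than two thirds of all $u$ have a type prime to $3$. Thus $Q<\frac38\cdot2^{4/3}<1$.

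For $m\geq6$ we have $f^*(1)-f^*(6)=3$, so no multiple of $L_{f^*}$ is sandwiched.
\end{proof}

\section{Strongly perfect lattices}\label{sp}

We use the standard criterion (\cite[Proposition 2.5]{LST}, \cite[Proposition 8.2]{HN}):
if every homogeneous invariant of degree at most $4$ of a finite orthogonal group is a multiple of a power of $|v|^2$,
then all its orbits are spherical 4-designs. All its invariant lattices are then universally strongly perfect.
For a unitary group the invariants split according to their bidegree in $v$ and $\bar v$.
The next lemma is well known (see \cite{BNRT}).

\begin{lemma}\label{trans}
Let $V$ be the space of complex functions on $F^r$ and define $W_z$, $z\in F^{2r}$, as in \eqref{weyl}.
Suppose that a finite unitary group contains all $W_z$ and permutes the lines $\CC W_z$, $z\neq0$, transitively by conjugation.
Then its invariants of bidegree $(1,1)$ and $(2,2)$ are the multiples of $|v|^2$ and $|v|^4$.
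\end{lemma}

\begin{proof}
The group generated by the $W_z$ acts on the summands of $\textup{End}(V)=\bigoplus_z\CC W_z$ by distinct characters.
By transitivity $V\otimes V^*$ is the sum of the trivial module and one non-trivial irreducible module.
So $V$ is irreducible and its character $\chi$ satisfies $(\chi^2,\chi^2)=(\chi\bar\chi,\chi\bar\chi)=2$.
Hence $\textup{Sym}^2V$ is irreducible as well. The invariants of bidegree $(k,k)$ are the invariant sesquilinear forms on $\textup{Sym}^kV$,
so the claim follows from Schur's lemma.
\end{proof}

\begin{theorem}\label{usp}
In both cases all lattices $L_f$ are universally strongly perfect.
\end{theorem}

\begin{proof}
In the binary case $G=\cU_m$, which satisfies the criterion by the proof of \cite[Theorem 8.3]{HN}.
In the ternary case $G$ contains the sixth roots of unity, so it has no invariants of bidegree $(j,k)$ with $j\neq k$ and $j+k\leq4$.
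The multiplications by $\psi(cx^2)$ and their conjugates under $\cF$ induce all lower and upper unitriangular matrices on the index set $F^2$ of the $W_z$.
These generate $\SL_2(q)$, which is transitive on the non-zero vectors. So Lemma \ref{trans} applies.
\end{proof}

\section{A series attached to $G_2(2^n)$}

In this section $q=2^n$ with $n\geq3$ odd, and $V$ is the space of complex functions on $F^3$.
Its real dimension is $N=2q^3=2^{2m}$ with $m=(3n+1)/2$. The letters $R$, $E$, $\cF$ and $G$ are given new meanings.

\subsection{The group}

Let $R$ be obtained from $\ZZ_2[i]$ by adjoining the $(q-1)$st roots of unity.
Put $\Tr T(x):=\sum_{j=0}^{n-1}T(x)^{2^j}\in\ZZ_2$ and $\kappa(x):=i^{\Tr T(x)}$, as for the Kerdock codes \cite{CCKS}.
From $T(x+y)\equiv T(x)+T(y)+2T(\sqrt{xy})\pmod4$ we get $\kappa(x+y)=\kappa(x)\kappa(y)\psi(xy)$.
For a symmetric matrix $A\in F^{3\times3}$ define
$$\phi_A(y):=\prod_k\kappa(\sqrt{A_{kk}}\,y_k)\prod_{k<l}\psi(A_{kl}y_ky_l),\quad\mbox{so that}\quad
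\phi_A(x+y)=\phi_A(x)\phi_A(y)\psi(x^tAy).$$
Let $E$ be generated by the scalar $i$ and the $W_{x,\xi}$ with $x,\xi\in F^3$.
Let $\cC$ be generated by $E$, the multiplications by the $\phi_A$, and the unitary map
$(\cF v)(y):=(1+i)^{-3n}\sum_xv(x)\psi(x^ty)$.
The last two kinds of generators normalise $E$ and induce the maps $(x,\xi)\mapsto(x,\xi+Ax)$ and $(x,\xi)\mapsto(\xi,x)$.
So $\cC$ maps onto the group $\Sp_6(q)$ of the form $\omega=\sum_kx_k\wedge\xi_k$.

We expand $\kappa$ and $\psi$ by Dwork's method \cite{Dwork}. Let
$$\AH(Z)=\exp\Big(\sum_{k\geq0}Z^{2^k}/2^k\Big)\in1+Z+Z^2\ZZ_2[[Z]]$$
be the Artin-Hasse series. There are $\varpi,\varpi'$ in the maximal ideal of $\ZZ_2[i]$ with $\AH(\varpi)=i$ and $\AH(\varpi')=-1$.
Here $\varpi$ is a prime element and $\varpi'\equiv\varpi^2\pmod{\varpi^3}$.
Taking logarithms gives the formal identity $\prod_j\AH(ZT(x)^{2^j})=\AH(Z)^{\Tr T(x)}$, hence
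\begin{equation}\label{dwork}
\kappa(x)=\prod_{j\in\ZZ/n}\AH(\varpi T(x)^{2^j}),\qquad\psi(x)=\prod_{j\in\ZZ/n}\AH(\varpi'T(x)^{2^j}).
\end{equation}
Let $B\subseteq R^{F^3}$ be the $R$-algebra generated by the functions
$$Y_{k,j}:=\varpi T(y_k)^{2^j}\quad(1\leq k\leq3,\ j\in\ZZ/n),\quad\mbox{ which satisfy }\quad Y_{k,j}^2=\varpi Y_{k,j+1}.$$
The squarefree monomials in the $Y_{k,j}$ form a basis of $B$. So $B$ is the third tensor power of $\bigoplus_u\varpi^{s(u)}Re_u$, and
\begin{equation}\label{lengthB}
\textup{length}(R^{F^3}/B)=\tfrac32\,nq^3.
\end{equation}
By \eqref{dwork} the ring $B$ contains all $\phi_A$ and all additive characters. By \eqref{fourier} it is stable under $\cF$.
So $\cC$ stabilises $B$ and the lattice $B\cap\ZZ[i,\frac12]^{F^3}\subseteq\ZZ[i]^{F^3}$. In particular $\cC$ is finite.

\begin{definition}
Let $\cS$ be the set of Lagrangian $F$-subspaces of $F^6$ on which the trilinear form
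$$\Omega:=\xi_1\wedge x_2\wedge x_3+x_1\wedge\xi_2\wedge\xi_3$$
vanishes. Let $H$ be the stabiliser of $\cS$ in $\Sp_6(q)$, let $G$ be its preimage in $\cC$, and let $P\subseteq\ZZ[i]^{F^3}$
be the lattice spanned by the orbit $G\one$.
\end{definition}

This is a model of the subgroup $G_2(q)$ of $\Sp_6(q)$, although we will not need the identification.
The graph $\{\xi=Ax\}$ of a symmetric matrix $A$ belongs to $\cS$ if and only if
\begin{equation}\label{special}
\sqrt{A_{11}}=\sqrt{A_{22}}\sqrt{A_{33}}+A_{23}.
\end{equation}

\begin{proposition}\label{G2design}
All orbits of $G$ are spherical 4-designs.
\end{proposition}

\begin{proof}
The group $H$ contains the map $(x,\xi)\mapsto(\xi,x)$. It also contains $\SL_3(q)$, acting naturally on
$\sigma=(\xi_1,x_2,x_3)$ and contragrediently on $\sigma'=(x_1,\xi_2,\xi_3)$. Finally it contains the maps $(x,\xi)\mapsto(x,\xi+Ax)$ with
\begin{equation}\label{unip}
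A=\begin{pmatrix}r^2&r'&r''\\r'&0&r\\r''&r&0\end{pmatrix}\qquad(r,r',r''\in F),
\end{equation}
because these send $\Omega$ to $\Omega+r\,x_1\wedge\omega$.
The orbits of $\SL_3(q)$ on the non-zero vectors are $\{\sigma=0\}$, $\{\sigma'=0\}$ and the sets
$O_c=\{\sigma\neq0,\ \sigma'\neq0,\ \sigma\cdot\sigma'=c\}$ for $c\in F$. The first two are interchanged by $(x,\xi)\mapsto(\xi,x)$.
For $r\neq0$ and $r'=r''=0$ the map \eqref{unip} sends $((1,0,0),0)$ into $O_{r^2}$ and $((0,1,0),0)$ into $O_0$.
So $H$ is transitive and Lemma \ref{trans} applies.

Since $i\in G$, it remains to exclude invariants of bidegree $(4,0)$ and $(0,4)$. We show that every $G$-fixed element
$\Psi$ of $V^{\otimes4}$, viewed as a function on $(F^3)^4$, is zero.
By invariance under $E$ it is supported on the quadruples $(y,y+\alpha,y+\beta,y+\alpha+\beta)$, and its value does not depend on $y$.
Multiplication by $\phi_A$ multiplies this value by
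$$\phi_A(\alpha)\phi_A(\beta)\phi_A(\alpha+\beta)=\psi(\alpha^tA\alpha+\alpha^tA\beta+\beta^tA\beta).$$
Put $\mu_{kl}:=\alpha_k\beta_l+\alpha_l\beta_k$. Using all matrices \eqref{unip}, we find that on the support of $\Psi$
$$\mu_{12}=\mu_{13}=0\quad\mbox{and}\quad\alpha_1^2+\alpha_1\beta_1+\beta_1^2=\mu_{23}^2.$$
If $(\alpha_1,\beta_1)\neq(0,0)$, the first two equations give $\mu_{23}=0$. The third is then impossible, since $n$ is odd and so $F$ does not contain $\FF_4$.
Hence $\Psi$ is supported on the subspace $U$ of quadruples whose four vectors have the same first coordinate.
Being fixed by $\cF^{\otimes4}$, it is also invariant under translation by $U^\perp$. As $U^\perp\not\subseteq U$, we conclude that $\Psi=0$.
\end{proof}

\subsection{The determinant of $P$}

Let $O$ be the module of multilinear polynomials in $R[Z_1,Z_2,Z_3]$, which has rank $8$.
Let $O'$ be the submodule of rank $7$ on which the coefficients of $Z_1$ and $Z_2Z_3$ agree.
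Extend a basis of $O'$ by $Z_1$ to a basis of $O$, and write $Y_j:=(Y_{1,j},Y_{2,j},Y_{3,j})$.
The $8^n$ products $\beta=\prod_j\beta_j(Y_j)$, with all $\beta_j$ in this basis, form a basis of $B$. Put
$$S(\beta):=\{j\mid\beta_j=Z_1\},\qquad
\ell(\beta):=\min\{|C|\mid C\subseteq\ZZ/n,\ S(\beta)\subseteq C\cup(C+1)\},$$
and $B':=\bigoplus_\beta\varpi^{\ell(\beta)}R\beta$.

\begin{lemma}\label{cell}
If $A$ satisfies \eqref{special}, then $\phi_A(y)\psi(\xi^ty)$ lies in $B'$ for all $\xi\in F^3$.
\end{lemma}

\begin{proof}
We calculate modulo $\varpi^nB\subseteq B'$, so power series in the $Y_{k,j}$ may be truncated.
By \eqref{dwork} the function is $\prod_j\Phi_j(Y_j)$ for polynomials $\Phi_j\in R[Z_1,Z_2,Z_3]$ with
$$\Phi_j\equiv\prod_k\big(1+(\sqrt{A_{kk}})^{2^j}Z_k\big)\prod_{k<l}\big(1+A_{kl}^{2^j}Z_kZ_l\big)\pmod{(\varpi,Z_1^2,Z_2^2,Z_3^2)}.$$
By \eqref{special} the coefficients of $Z_1$ and $Z_2Z_3$ on the right agree. As $Y_{k,j}^2=\varpi Y_{k,j+1}$, it follows that
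\begin{equation}\label{local}
\Phi_j(Y_j)\in O'(Y_j)+\varpi R[Y_j,Y_{j+1}].
\end{equation}
Call a product $\varpi^r\prod_jQ_j(Y_j)$ with $Q_j\in R[Z_1,Z_2,Z_3]$ \emph{admissible} if there is a set $C$ with $|C|\leq r$ such that
$Q_j\in O'$ for all $j\notin C\cup(C+1)$. Multiplying out \eqref{local} writes our function as a sum of admissible products.

Suppose that a factor $Q_j$ of an admissible product is not multilinear. Then $j\in C\cup(C+1)$.
Write $Q_j=Q+\sum_kZ_k^2Q^{(k)}$ with $Q\in O$, and replace $Y_{k,j}^2$ by $\varpi Y_{k,j+1}$.
The term with $Q$ is admissible for the same $r$ and $C$, and it has fewer factors that are not multilinear.
The other terms are admissible for $r+1$ and $C\cup\{j\}$. Terms with $r\geq n$ may be dropped, so this process terminates.
It leaves admissible products with all $Q_j\in O$. Such a product is an $R$-linear combination of elements
$\varpi^r\beta$ with $S(\beta)\subseteq C\cup(C+1)$, and these lie in $B'$.
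\end{proof}

\begin{proposition}\label{detP}
As $n\to\infty$ we have $\det(P)^{1/N}\geq2^{(3/2+1/9-o(1))n}$.
\end{proposition}

\begin{proof}
For a uniformly random $\beta$, the set $S(\beta)$ contains each $j$ independently with probability $1/8$.
Consider those $j$ for which there is an odd $k<n$ with $j,j-1,\ldots,j-k+1\in S(\beta)$ and $j-k\notin S(\beta)$.
No two of them are consecutive, so their number is at most $\ell(\beta)$. The mean of $\ell$ is therefore at least
$$n\sum_{k<n,\ k\ \textup{odd}}\tfrac78\cdot8^{-k}=\tfrac n9-o(1).$$
Changing one $\beta_j$ changes $\ell$ by at most $1$, so the variance of $\ell$ is at most $n$ by the Efron-Stein inequality.
Put $r:=\lfloor n/9-n^{2/3}\rfloor$, which is positive for large $n$. By Chebyshev's inequality only $o(q^3)$ of the $\beta$ have $\ell(\beta)<r$.
So the image of $B'$ in $B/\varpi^rB$ has length $o(rq^3)$. The same holds for $g^{-1}B'$ with any $g\in G$.

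The vector $\one$ is a common eigenvector of the $W_z$ with $z$ in the Lagrangian $\{\xi=0\}\in\cS$.
So each $v\in G\one$ is a common eigenvector for some Lagrangian $\Lambda\in\cS$.
If $\Lambda$ meets $\Lambda_\infty:=\{x=0\}$ trivially, then it is the graph of a matrix $A$ satisfying \eqref{special}.
In this case $v(y)=v(0)\phi_A(y)\psi(\xi^ty)$ for some $\xi$, so $v\in B'$ by Lemma \ref{cell}.

As $H$ is transitive on the non-zero vectors, a random $g\in G$ satisfies $g\Lambda\cap\Lambda_\infty\neq0$ with probability at most
$(q^2+q+1)/(q^3+1)\leq2/q$, for every Lagrangian $\Lambda$.
There are $(q+1)(q^2+1)(q^3+1)<2q^6$ Lagrangians. So for $q>2^8$ there exist $g_1,\ldots,g_7\in G$ such that every $\Lambda$
satisfies $g_k\Lambda\cap\Lambda_\infty=0$ for some $k$. Then $RP\subseteq\sum_{k=1}^7g_k^{-1}B'$, and hence
$$\textup{length}(B/RP)\geq(1-o(1))\,rq^3.$$
Together with \eqref{lengthB} this shows that $P$ has index at least $2^{(3/2+1/9-o(1))nq^3}$ in the unimodular lattice $\ZZ[i]^{F^3}$ of dimension $2q^3$.
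\end{proof}

\begin{theorem}\label{G2}
For every $m\geq5$ with $m\equiv2\pmod3$ the lattice $P^{\#}$ of dimension $N=2^{2m}$ is universally strongly perfect. As $m\to\infty$,
$$\gamma(P^{\#})\geq N^{29/54-o(1)}=N^{1/27-o(1)}\,\gamma(\BW_{2m}).$$
\end{theorem}

\begin{proof}
The first claim follows from Proposition \ref{G2design}, since $P^{\#}$ is $G$ invariant.
For the minimum we use Venkov's argument \cite[Th\'eor\`eme 10.4]{Venkov}.
Let $0\neq w\in P^{\#}$. The Euclidean inner products $(w,v)$ with $v\in G\one$ are integers, so $(w,v)^4\geq(w,v)^2$.
The orbit $G\one$ is a 4-design of vectors of norm $q^3$, and averaging over it gives
$$\frac{3|w|^4q^6}{N(N+2)}\geq\frac{|w|^2q^3}{N}.$$
Hence $\min(P^{\#})>2/3$ and $\gamma(P^{\#})>\frac23\det(P)^{1/N}$. Now apply Proposition \ref{detP} with $N=2^{3n+1}$.
\end{proof}

\section{Examples in small dimension}

In the ternary case with $n=2$ we have $N=18$. There are four normalised height functions, which we list by their values on the vertices of weight $0,1,2$.
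$$\begin{array}{|c|c|c|c|c|}
\hline
f&(0,-1,-2)&(0,-1,0)&(0,1,0)&(0,1,2)\\
\hline
\langle f\rangle&-2/3&-4/9&4/9&2/3\\
\min(L_f)&5&6&9&9\\
\gamma(L_f)&2.776&2.948&2.714&2.402\\
\hline
\end{array}$$
The last three minima follow from Lemma \ref{BCH} and Theorem \ref{minima}.
The first is attained by $-e_0+\frac12e_4+\frac32e_8$, which takes the value $-1$ at $0$, the value $1$ on the four non-zero squares of $\FF_9$,
and the value $0$ elsewhere.
The two middle columns have the Hermite invariants of $K_{18}'$ and its dual, the lattices of dimension $18$ in Venkov's tables \cite{Venkov}.
The two outer columns have different Hermite invariants, and to our knowledge they have not been listed as strongly perfect before.
By Remark \ref{dual} they are dual to each other up to similarity.
The product of their Hermite invariants is $20/3=(N+2)/3$, so they are of minimal type in the sense of \cite{Venkov}.

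In the binary case $L_{f^*}$ coincides for $3\leq m\leq5$ with the densest sandwiched lattice $\Lambda_{I_0}$ of \cite{HN}, whose height function is
$0,1,0,-1,0,-1,\ldots$ For larger $m$ it is a proper overlattice of $\Lambda_{I_0}$ with the same minimum.
The binary logarithms of the center densities are as follows.
$$\begin{array}{|c|rrrrr|}
\hline
m&6&7&8&9&10\\
\hline
\Lambda_{I_0}&7632&39050&190112&895524&4120528\\
L_{f^*}&7634&39078&190354&897194&4130640\\
\hline
\end{array}$$

\end{document}
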